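\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\ut}{\underline{\tau}}
\newcommand{\bT}{\mathbf T}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bn}{\boldsymbol\nabla}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The hypersymplectic flow and extension assuming bounded torsion: a short proof}
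\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hypersymplectic flow is the reduction of the $G_2$-Laplacian flow to triples of symplectic forms on a 4-manifold. Fine and Yao proved that on a compact manifold it can be continued for as long as its torsion is bounded. We give a simpler proof. It keeps their blow-up strategy, but replaces each of the three hard steps by a short integration by parts. In particular it needs neither Simon-type integral estimates, nor the Cheeger--Naber theorem, nor Kronheimer's classification of gravitational instantons, nor Seiberg--Witten theory. As an application, the existence time is bounded below in terms of the initial energy density of the Gram matrix alone.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a closed, connected, oriented 4-manifold. A triple $\uo=(\omega_1,\omega_2,\omega_3)$ of closed 2-forms on $X$ is \emph{hypersymplectic} if the matrix of 4-forms $\omega_i\wedge\omega_j$ is everywhere positive definite. The equations
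\[
\omega_i\wedge\omega_j=2Q_{ij}\,\mu,\qquad \det Q=1
\]
then determine a volume form $\mu$ and a positive-definite matrix-valued function $Q$. There is exactly one metric $g$ with volume form $\mu$ which makes the $\omega_i$ self-dual, and it is hyperk\"ahler when $Q$ is constant.

Donaldson conjectured that any such triple can be deformed, within its cohomology classes, until $Q$ is constant \cite{D1}. (A proof has recently been announced in \cite{OA}; we make no use of it.) This conjecture led Fine and Yao \cite{FY} to study the \emph{hypersymplectic flow}
\begin{equation}\label{flow}
\del_t\uo=\dd\ut,\qquad \ut=Q\,\dd^*(Q^{-1}\uo).
\end{equation}
The flow has its origin in dimension seven. Following \cite{D2}, take angular coordinates $x^i$ on $\mathbb T^3$ and put
\begin{equation}\label{phi}
\phi=\dd x^{123}-\dd x^i\wedge\omega_i .
\end{equation}
This is a closed $G_2$-structure on $X\times\mathbb T^3$, and \eqref{flow} says that it evolves by the Laplacian flow $\del_t\phi=\dd\dd^*\phi$. Its \emph{torsion} is the 2-form $\bT=-\frac12\dd^*\phi$, and its scalar curvature is $-|\bT|^2$ \cite{Bryant}.

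Lotay and Wei showed that a general Laplacian flow can be continued while its velocity is bounded \cite{LW}. For the hypersymplectic flow a bound on the torsion is enough.

\begin{theorem}[Fine--Yao \cite{FY}]\label{main}
Suppose that $\uo(t)$ solves \eqref{flow} on $X$ for $t\in[0,s)$, where $s<\infty$, and that $|\bT|$ is bounded on $X\times[0,s)$. Then the solution extends to $[0,s+\epsilon)$ for some $\epsilon>0$.
\end{theorem}

Our aim is to give a simpler proof of this theorem. We first recall the existing one. Fine and Yao bound $Q$ and $\dd Q$ by the maximum principle and rescale at a supposed singularity. This produces a complete hyperk\"ahler 4-manifold $M$ which has Euclidean volume growth and is not flat. They rule out $M$ in three steps.
\begin{enumerate}
\item The $L^2$-norm of curvature is bounded along the flow, so $M$ is asymptotically locally Euclidean (ALE). This is the longest part of \cite{FY}. It adapts work of Simon \cite{Simon} and balances differential inequalities for four different integrals.
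\item By Kronheimer's classification \cite{Kr}, $M$ contains a holomorphic sphere.
\item By a theorem of Bauer \cite{Bauer}, which rests on Seiberg--Witten theory, $b_+(X)=3$. Hence the copies of this sphere in $X$ lie in finitely many homology classes, and their symplectic areas cannot tend to zero.
\end{enumerate}
The later account in \cite[\S3.2]{FY2} goes straight from Euclidean volume growth to Kronheimer's classification. This is the shortest earlier proof known to us. The price for omitting step 1 is an appeal to the theorem of Cheeger and Naber \cite{CN}, which comes from their solution of the codimension four conjecture.

We keep the maximum principle and the rescaling, and replace the three steps as follows.
\begin{enumerate}
\item The velocity $\del_tg$ is $-2\Ric$ up to bounded terms, but it is also an algebraic expression in $\uo$ and $\dd\ut$. So $\Ric$ is controlled pointwise by the Hessian of $Q$. The $L^2$-bound on curvature then follows from one energy estimate for the heat equation satisfied by $Q$, in which no curvature is ever differentiated (Proposition~\ref{energy}).
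\item A holomorphic sphere is more than is needed. It suffices to know that an ALE hyperk\"ahler 4-manifold whose K\"ahler forms are exact is flat, and we deduce this from Stokes' theorem (Proposition~\ref{rigid}).
\item The value of $b_+(X)$ is not needed either. It suffices to know that the Hodge norm on $H^2(X,\R)$ changes by a bounded factor along the flow, and we see this by differentiating it (Proposition~\ref{hodge}).
\end{enumerate}
No result of \cite{FY,FY2} is assumed. Besides textbook material, we quote the basic theory of the Laplacian flow \cite{BX,LW}, Chen's version of Perelman's noncollapsing theorem \cite{Chen}, Cheeger--Gromov compactness, and the coordinates at infinity of Bando--Kasue--Nakajima \cite{BKN}. All of these are used in \cite{FY} too.

Several ideas are borrowed. The content of \S\S\ref{prelim}--\ref{evolution} is essentially due to Fine and Yao; we shorten it by using an $\mathrm{SL}(3,\R)$ symmetry. The use of the integral lattice at the end of the proof is also theirs. The passage from $\Ric$ to $\Rm$ by Chern--Gauss--Bonnet is as in \cite{Simon,FY}. Estimating $\Ric$ through a Hessian is familiar from the K\"ahler--Ricci flow, see for example \cite{TZ}. In Proposition~\ref{rigid} we detect flatness through the Hessian of a function of quadratic growth with constant Laplacian. This idea comes from Biquard and Hein \cite{BH}, who use it to determine the sign of the renormalised volume, and who compute that volume for Kronheimer's spaces in terms of their periods.

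The plan is as follows. In \S\ref{prelim} we relate \eqref{flow} to the Laplacian flow, and in \S\ref{evolution} we apply the maximum principle. The two $L^2$-estimates are in \S\ref{L2} and the flatness criterion is in \S\ref{ALE}. In \S\ref{proof} we prove Theorem~\ref{main} and deduce a lower bound for the existence time.

\section{Preliminaries and the passage to seven dimensions}\label{prelim}

\subsection{Notation}

Repeated indices are summed, and $Q^{ij}$ are the entries of $Q^{-1}$. Bold symbols refer to $X\times\mathbb T^3$ and plain ones to $(X,g)$. On functions $\Delta=\tr\nabla^2$; both $\nabla^2$ and $\Delta$ act on matrices entry by entry. The letter $c$ denotes an absolute constant, which may change from line to line.

The space $\mathcal P$ of positive-definite $3\times3$ matrices, with the metric $\langle A,B\rangle_Q=\tr(Q^{-1}AQ^{-1}B)$, is a symmetric space of non-positive curvature. Its Levi-Civita connection, pulled back by $Q\colon X\to\mathcal P$, is
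\[
\hat\nabla F=\dd F-\tfrac12\left(\dd Q\,Q^{-1}F+FQ^{-1}\dd Q\right).
\]
As a map to $\mathcal P$, $Q$ has Hessian $\hat\nabla\dd Q$ and tension field
\[
(\hat\Delta Q)_{ij}=\Delta Q_{ij}-Q^{kl}\langle\dd Q_{ik},\dd Q_{jl}\rangle .
\]
We write $q(u,v)=\langle\nabla_uQ,\nabla_vQ\rangle_Q$, so that $\tr q=|\dd Q|^2_Q$. For a triple of tensors we put $|\underline\alpha|_Q^2=Q^{ij}\langle\alpha_i,\alpha_j\rangle$. Norms without a subscript use the Euclidean metric on $\R^3$.

A constant matrix $A\in \mathrm{SL}(3,\R)$ acts by $\uo\mapsto A\uo$, $\ut\mapsto A\ut$, $Q\mapsto AQA^t$. This preserves $g$, the flow and all the $Q$-norms. So, to prove a pointwise inequality between $Q$-norms, \emph{we may assume that $Q=\Id$ at the point in question}. At such a point there is an oriented orthonormal coframe in which
\begin{equation}\label{standard}
\pm\uo=(e^{12}+e^{34},\ e^{13}+e^{42},\ e^{14}+e^{23}).
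\end{equation}
The sign is the same at all points and times. Since \eqref{flow} is invariant under $\uo\mapsto-\uo$, we take it to be $+$.

\subsection{The $G_2$-structure and its flow}

\begin{lemma}\label{metric}
The form \eqref{phi} is a closed $G_2$-structure, with
\[
\bg=g+Q_{ij}\,\dd x^i\dd x^j,\qquad \bT=-\tfrac12\,\dd x^i\wedge\tau_i .
\]
In particular the tensor norm of the torsion is $|\bT|^2=\frac12|\ut|_Q^2$. Moreover $\uo(t)$ solves \eqref{flow} if and only if $\phi(t)$ solves the Laplacian flow.
\end{lemma}

\begin{proof}
At a point where \eqref{standard} holds, $\phi$ is the standard $G_2$-form in the coframe $(\dd x^i,e^\alpha)$. At a general point, apply this to $Q^{-1/2}\uo$ and $Q^{1/2}\dd x$. This gives $\bg$, whose volume form is $\mu\wedge\dd x^{123}$.

Let $\xi$ be a $\mathbb T^3$-invariant 2-form, with mixed part $\dd x^j\wedge b_j$. Then $\langle\phi,\dd\xi\rangle=Q^{ij}\langle\omega_i,\dd b_j\rangle$. After integration by parts on $X$ this becomes $Q^{ij}\langle\tau_i,b_j\rangle=\langle\dd x^i\wedge\tau_i,\xi\rangle$. Hence $\dd^*\phi=\dd x^i\wedge\tau_i$, and so $\dd\dd^*\phi=-\dd x^i\wedge\dd\tau_i$.
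\end{proof}

On a compact 7-manifold, the Laplacian flow starting at a closed $G_2$-structure exists for a short time and is unique \cite{BX}.

\begin{lemma}\label{descend}
A Laplacian flow which starts at a form \eqref{phi} remains of this form, with $\uo(t)$ hypersymplectic, for as long as it exists.
\end{lemma}

\begin{proof}
The flow commutes with diffeomorphisms and with $\phi\mapsto-\phi$. By uniqueness, $\phi(t)$ is $\mathbb T^3$-invariant and odd under $x\mapsto-x$. Thus $\phi(t)=a\,\dd x^{123}-\dd x^i\wedge\omega_i$ for a function $a$ and 2-forms $\omega_i$ on $X$. As $\phi(t)$ is closed and cohomologous to $\phi(0)$, we have $\dd\omega_i=0$ and $a=1$.

Write $\del_i=\del/\del x^i$. For $u=u^i\del_i\neq0$, the form
$\iota_u\phi\wedge\iota_u\phi\wedge\phi=3(u^i\omega_i)^2\wedge\dd x^{123}$
is nowhere zero, because $\phi$ is a $G_2$-structure. By continuity in $t$, $(u^i\omega_i)^2>0$.
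\end{proof}

The slices $X\times\{x\}$ are totally geodesic. For $v\in TX$, the Koszul formula gives
\begin{equation}\label{christoffel}
\bn_v\del_i=\tfrac12Q^{jk}(\nabla_vQ_{ki})\,\del_j,\qquad \bn_{\del_j}\del_i=-\tfrac12\nabla Q_{ij}.
\end{equation}

\begin{lemma}\label{ricci}
We have $\mathbf{Ric}(\del_i,\del_j)=-\frac12(\hat\Delta Q)_{ij}$ and $\mathbf{Ric}|_{TX}=\Ric-\frac14q$.
\end{lemma}

\begin{proof}
Since $\det Q=1$, the Laplacians of $\bg$ and $g$ agree on invariant functions. Bochner's formula for the Killing fields $\del_i$ therefore reads
\[
\tfrac12\Delta Q_{ij}=\langle\bn\del_i,\bn\del_j\rangle-\mathbf{Ric}(\del_i,\del_j).
\]
By \eqref{christoffel} the first term on the right is $\frac12Q^{kl}\langle\dd Q_{ik},\dd Q_{jl}\rangle$, which proves the first formula.

Along a geodesic of $X$ with velocity $v$, the $\del_i$ are Jacobi fields with $\bn_v\del_i=S\del_i$, where $S=\frac12Q^{-1}\nabla_vQ$ is trace-free. By the Riccati equation, the torus directions contribute $-(\tr S)'-\tr S^2=-\frac14q(v,v)$ to $\mathbf{Ric}(v,v)$. The directions tangent to $X$ contribute $\Ric(v,v)$.
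\end{proof}

\section{Pointwise inequalities and evolution equations}\label{evolution}

\begin{lemma}\label{pointwise}
Every hypersymplectic structure satisfies
\[
|\nabla\uo|_Q+|\ut|_Q\le c\,|\dd Q|_Q,\qquad
|\nabla\ut|_Q\le c\left(|\hat\nabla\dd Q|_Q+|\dd Q|_Q^2\right).
\]
\end{lemma}

\begin{proof}
Work at a point where $Q=\Id$. The connection preserves $\Lambda^+$, so $\nabla\omega_i=a_{ij}\otimes\omega_j$ for some 1-forms $a_{ij}$. From $\langle\omega_i,\omega_j\rangle=2Q_{ij}$ and $\dd\omega_i=0$ we get
\[
a_{ij}+a_{ji}=\dd Q_{ij},\qquad a_{ij}\wedge\omega_j=0 .
\]
By \eqref{standard} this is a linear system for $a$ with universal coefficients. To prove $|a|\le c|\dd Q|$ it is therefore enough to show that $\dd Q=0$ forces $a=0$.

The operators $J_i=*(\omega_i\wedge\cdot)$ are anticommuting complex structures on 1-forms. If $a$ is skew we can write $a_{23}=J_1b_1$, $a_{31}=J_2b_2$, $a_{12}=J_3b_3$. The second equation then says that $b_j+b_k=0$ whenever $j\neq k$, so every $b_j$ vanishes. This bounds $\nabla\uo$.

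The other two bounds follow from the formula $\tau_i=-Q_{ij}*(\dd Q^{jk}\wedge\omega_k)$ and its covariant derivative.
\end{proof}

From now on $\uo(t)$ solves \eqref{flow}. Along any Laplacian flow of closed $G_2$-structures, the metric and volume form obey \cite[\S3]{LW}
\[
\del_t\bg_{ab}=-2\mathbf{Ric}_{ab}-\tfrac23|\bT|^2\bg_{ab}-4\bT_a{}^c\bT_{cb},\qquad
\del_t\boldsymbol\mu=\tfrac23|\bT|^2\boldsymbol\mu .
\]
By Lemmas~\ref{metric} and~\ref{ricci}, in our case this means that
\begin{align}
\del_tQ&=\hat\Delta Q+F,\qquad\text{where } F_{ij}=\langle\tau_i,\tau_j\rangle-\tfrac23|\bT|^2Q_{ij},\label{dtQ}\\
\del_tg&=-2\Ric+\tfrac12q+Q^{ij}\tau_i\otimes\tau_j-\tfrac23|\bT|^2g,\label{dtg}\\
\del_t\mu&=\tfrac23|\bT|^2\mu.\label{dtmu}
\end{align}

\begin{proposition}\label{heat}
Along the flow,
\[
(\del_t-\Delta)\tr Q\le 2|\bT|^2\tr Q,\qquad
(\del_t-\Delta)|\dd Q|_Q^2\le c\,|\bT|^2|\dd Q|_Q^2 .
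\]
\end{proposition}

\begin{proof}
For the first inequality, take the trace of \eqref{dtQ}. We have $\tr\hat\Delta Q\le\Delta\tr Q$ and $\tr F\le|\ut|^2\le|\ut|_Q^2\tr Q$.

For the second, put $e=|\dd Q|^2_Q$ and $H=|\hat\nabla\dd Q|_Q$. Differentiation in time gives the first line below. The second is the Eells--Sampson formula \cite{ES} for a non-positively curved target.
\begin{align*}
\del_te&=2\langle\hat\nabla\del_tQ,\dd Q\rangle_Q-\langle\del_tg,q\rangle,\\
\Delta e&\ge2H^2+2\langle\hat\nabla\hat\Delta Q,\dd Q\rangle_Q+2\langle\Ric,q\rangle .
\end{align*}
Subtract, and substitute \eqref{dtQ} and \eqref{dtg}. The Ricci terms cancel, as they do for the Ricci flow coupled to the harmonic map flow \cite{Muller}. Since $q$ and $Q^{ij}\tau_i\otimes\tau_j$ are non-negative, what remains is
\[
(\del_t-\Delta)e\le-2H^2-\tfrac12|q|^2+2|\hat\nabla F|_Q\sqrt e+\tfrac23|\bT|^2e .
\]
Now $|q|^2\ge e^2/4$. Moreover $F$ is quadratic in $\ut$, so Lemma~\ref{pointwise} gives $|\hat\nabla F|_Q\le c|\bT|(H+e)$. The third term on the right is thus at most $2H^2+\frac18e^2+c|\bT|^2e$, and the result follows.
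\end{proof}

The next corollary collects the pointwise information which we will use. Here and below, $C$ denotes a constant which may depend on the solution, but not on the point or the time.

\begin{corollary}\label{bounds}
Under the hypotheses of Theorem~\ref{main}, the following hold on $X\times[0,s)$, where $R$ is the scalar curvature of $g$:
\begin{gather}
|Q|+|Q^{-1}|+|\dd Q|+|\nabla\uo|+|\ut|+|\del_tg+2\Ric|+|R|+\vol(X)\le C,\label{first}\\
|\del_tg|+|\Ric|+|\dd(\del_t-\Delta)Q|\le C\left(1+|\nabla^2Q|\right).\label{second}
\end{gather}
\end{corollary}

\begin{proof}
By Proposition~\ref{heat} and the maximum principle, $\tr Q$ and $|\dd Q|_Q$ are bounded. Since $\det Q=1$, so is $Q^{-1}$, and the $Q$-norms are uniformly equivalent to the Euclidean ones. Lemma~\ref{pointwise} bounds $\nabla\uo$ and $\ut$, and then \eqref{dtg} bounds $\del_tg+2\Ric$. Equation \eqref{dtmu} bounds the volume and the trace of $\del_tg$, and hence also $R$. This proves \eqref{first}.

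Lemma~\ref{pointwise} now gives $|\nabla\ut|\le C(1+|\nabla^2Q|)$. The metric is a smooth pointwise function of $\uo$. Linearising it at \eqref{standard}, we find
\[
|\del_tg|\le c\,|\del_t\uo|_Q\le C|\nabla\ut| .
\]
This bounds $\del_tg$ as claimed, and the bound on $\Ric$ follows from \eqref{first}. Finally, by \eqref{dtQ}, $(\del_t-\Delta)Q$ is a quadratic expression in $\dd Q$ and $\ut$, with coefficients which are smooth functions of $Q$. Differentiating it gives the last bound in \eqref{second}.
\end{proof}

\section{Control of two $L^2$-norms}\label{L2}

In this section we assume the hypotheses of Theorem~\ref{main}. We write $\|\cdot\|$ for the $L^2$-norm on $(X,g(t))$.

\subsection{The curvature}

\begin{proposition}\label{energy}
For all $t\in[0,s)$ we have $\|\Rm\|\le C$.
\end{proposition}

\begin{proof}
Put $V=\Delta Q$. By the integrated Bochner formula and Corollary~\ref{bounds},
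\[
\|\nabla^2Q\|^2=\|V\|^2-\int\Ric(\nabla Q_{ij},\nabla Q_{ij})\,\mu\le\|V\|^2+C\int\left(1+|\nabla^2Q|\right)\mu .
\]
The volume is bounded, so
\begin{equation}\label{hessian}
\|\nabla^2Q\|^2\le2\|V\|^2+C .
\end{equation}

For any time-independent matrix-valued function $\psi$ we have
\[
\int\langle\psi,V\rangle\,\mu=-\int\langle\dd\psi,\dd Q\rangle\,\mu .
\]
Differentiate this at time $t$, and then take $\psi=V(t)$. The result is
\[
\int\langle V,\del_tV\rangle\,\mu+\int|V|^2\,\del_t\mu
\le-\int\langle\dd V,\dd\del_tQ\rangle\,\mu+c\int|\del_tg|\,|\dd V|\,|\dd Q|\,\mu .
\]
Since $\del_t\mu\ge0$, the left-hand side is at least $\frac12\frac{\dd}{\dd t}\|V\|^2$. On the right, write $\dd\del_tQ=\dd V+\dd(\del_t-\Delta)Q$ and apply Corollary~\ref{bounds}. We obtain
\[
\frac12\frac{\dd}{\dd t}\|V\|^2
\le-\|\dd V\|^2+C\int|\dd V|\left(1+|\nabla^2Q|\right)\mu
\le C\left(1+\|\nabla^2Q\|^2\right).
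\]
By \eqref{hessian} and Gr\"onwall's inequality, $\|V\|$ and $\|\nabla^2Q\|$ are bounded on $[0,s)$. By \eqref{second}, so is $\|\Ric\|$. The Chern--Gauss--Bonnet formula
\[
\|\Rm\|^2=32\pi^2\chi(X)+4\|\Ric\|^2-\|R\|^2
\]
finishes the proof.
\end{proof}

\subsection{Harmonic 2-forms}

The \emph{Hodge norm} $\|a\|_t$ of a class $a\in H^2(X,\R)$ is the $L^2$-norm of its $g(t)$-harmonic representative. Equivalently, it is the least $L^2$-norm of a closed form in the class.

\begin{proposition}\label{hodge}
There is a constant $C$ such that $\|a\|_0\le C\|a\|_t$ for all $a\in H^2(X,\R)$ and $t\in[0,s)$.
\end{proposition}

\begin{proof}
Let $\gamma=\gamma(t)$ be the harmonic representative of $a$. It depends smoothly on $t$, because the space of harmonic forms has constant dimension. Its self-dual and anti-self-dual parts $\gamma^\pm$ are harmonic, and so closed. Write $\gamma^+=f_i\omega_i$. By \eqref{first}, $\|f\|\le C\|\gamma\|$.

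We first estimate $\dd f$. The Hodge Laplacian differs from $\nabla^*\nabla$ by an operator of order zero, and it annihilates both $\gamma^+$ and the $\omega_i$. The Leibniz rule therefore gives
\[
(\Delta f_i)\,\omega_i+2\nabla_{\nabla f_i}\,\omega_i=0 .
\]
By \eqref{first}, $|\Delta f|\le C|\dd f|$. Hence $\|\dd f\|^2=-\int f_i\Delta f_i\,\mu\le C\|f\|\|\dd f\|$, and so
\begin{equation}\label{df}
\|\dd f\|\le C\|\gamma\| .
\end{equation}

Let $\sigma$ be the time derivative of the Hodge star on 2-forms. It is symmetric for the wedge product. Since $*^2=1$, it anticommutes with $*$, and so exchanges $\Lambda^+$ and $\Lambda^-$. Differentiating $*\omega_i=\omega_i$ shows that $\sigma\omega_i=2(\dd\tau_i)^-$. The form $\del_t\gamma$ is exact, and so is orthogonal to $\gamma$. It follows that
\[
\frac{\dd}{\dd t}\|\gamma\|^2
=\int\gamma\wedge\sigma\gamma
=2\int\sigma\gamma^+\wedge\gamma^-
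=4\int f_i\,\dd\tau_i\wedge\gamma^-
=-4\int\dd f_i\wedge\tau_i\wedge\gamma^- .
\]
As $\ut$ is bounded, \eqref{df} gives $\left|\frac{\dd}{\dd t}\|\gamma\|^2\right|\le C\|\gamma\|^2$. Now integrate from $0$ to $t$.
\end{proof}

\section{An ALE hyperk\"ahler 4-manifold with exact K\"ahler forms is flat}\label{ALE}

This section does not involve the flow.

\begin{definition}
A complete connected Riemannian 4-manifold $(M,g)$ is \emph{ALE} if the complement of a compact set is diffeomorphic to $(\R^4\setminus B)/\Gamma$ in such a way that
\[
g_{ab}=\delta_{ab}+O(r^{-4}),\qquad\del g_{ab}=O(r^{-5}).
\]
Here $B$ is a ball about the origin, $r$ is the Euclidean radius, and $\Gamma\subset\mathrm O(4)$ is a finite group acting freely on $S^3$.
\end{definition}

\begin{proposition}\label{rigid}
Let $(M,g)$ be an ALE hyperk\"ahler 4-manifold. If its three K\"ahler forms $\omega_i$ are exact, then $g$ is flat.
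\end{proposition}

Fix a smooth function $u_0$ on $M$ which equals $r^2/2$ outside a compact set. Then $\nabla^2u_0-g=O(r^{-4})$, and in particular this tensor lies in $L^2$. Exactness is used only in the following identity.

\begin{lemma}\label{identity}
Under the hypotheses of Proposition~\ref{rigid}, let $u\in u_0+C^\infty_c(M)$ and put $h=\nabla^2u-g$. Then
\[
\int_M|h|^2\,\mu=\int_M(\tr h)^2\,\mu .
\]
\end{lemma}

\begin{proof}
Consider the exact forms
\[
\beta_i=\mathcal L_{\nabla u}\,\omega_i-2\omega_i .
\]
Since $\omega_i$ is parallel, $\beta_i=\omega_i(h\,\cdot,\cdot)+\omega_i(\cdot,h\,\cdot)$. We claim that
\begin{equation}\label{wedge}
\beta_i\wedge\beta_i=2\left((\tr h)^2-|h|^2\right)\mu .
\end{equation}
At a given point, take an oriented orthonormal frame in which $h$ is diagonal, with entries $h_1,\dots,h_4$. The left-hand side is unchanged when $\mathrm O(3)$ acts on the triple, so we may assume \eqref{standard}. Then $\beta_1=(h_1+h_2)e^{12}+(h_3+h_4)e^{34}$, whose square is $2(h_1+h_2)(h_3+h_4)\mu$. Adding the two similar terms gives $4\sum_{a<b}h_ah_b\,\mu$, which is \eqref{wedge}.

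It remains to show that $\int_M\beta\wedge\beta=0$ for any exact form $\beta=\dd\lambda$ with $\beta=O(r^{-4})$. By Stokes' theorem, the integral over the region enclosed by $S_\rho=\{r=\rho\}$ is $\int_{S_\rho}\lambda\wedge\beta$. Because $\beta$ is exact, this number is unchanged if we replace $\lambda|_{S_\rho}$ by any other primitive of $\beta|_{S_\rho}$. By Hodge theory on the round $S^3/\Gamma$ and scaling, there is a primitive whose $L^2$-norm is at most $C\rho\|\beta\|_{L^2(S_\rho)}$. So the integral is bounded by $C\rho\|\beta\|^2_{L^2(S_\rho)}=O(\rho^{-4})$. Let $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
An $L^2$ harmonic function on a complete manifold is constant, and $M$ has infinite volume. Hence $\Delta C_c^\infty(M)$ is dense in $L^2$. Choose $w_j\in C^\infty_c(M)$ with $\Delta(u_0+w_j)-4\to0$ in $L^2$. By Lemma~\ref{identity},
\[
\nabla^2(u_0+w_j)-g\to0\quad\text{in }L^2 .
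\]
In particular $\nabla^2w_j$ is Cauchy in $L^2$. On an ALE 4-manifold, compactly supported functions satisfy the Sobolev inequality $\|f\|_{L^4}\le C\|\dd f\|_{L^2}$. Applying this to $f=|\nabla w_j-\nabla w_l|$, we see that $\nabla w_j$ converges in $L^4$.

The vector field $v=\lim\nabla(u_0+w_j)$ satisfies $\nabla v=\Id$ weakly, and so is smooth. Differentiating once more gives $\Rm(\cdot,\cdot)v=0$. The complex structures $J_i$ are parallel, so $\Rm(\cdot,\cdot)J_iv=0$ as well. Wherever $v\ne0$, the vectors $v,J_1v,J_2v,J_3v$ form a basis, and so $\Rm=0$ there. The zeros of $v$ are isolated, since $\nabla v$ is invertible. Thus $g$ is flat.
\end{proof}

\section{Bounded torsion prevents a finite time singularity}\label{proof}

We first state the three general results which the blow-up argument needs. For a closed $G_2$-structure, put $\Lambda=(|\mathbf{Rm}|^2+|\bn\bT|^2)^{1/2}$.

\begin{theorem}[Lotay--Wei {\cite[Theorems 1.2 and 1.3]{LW}}]\label{LW}
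Consider a Laplacian flow of closed $G_2$-structures on a compact 7-manifold.
\begin{enumerate}
\item If its maximal interval of existence $[0,s)$ is finite, then $\sup\Lambda\to\infty$ as $t\to s$.
\item If $\Lambda\le K$ during $[t-K^{-1},t]$, then at time $t$ and for each $m\geq0$,
\[
|\bn^m\mathbf{Rm}|+|\bn^{m+1}\bT|\le c_mK^{1+m/2},
\]
where $c_m$ depends only on $m$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Chen {\cite[Theorem 4.2]{Chen}}, after Perelman]\label{noncollapse}
Let $g(t)$, $t\in[0,s)$, be a smooth path of metrics on a compact $n$-manifold, with $s<\infty$. Suppose that $|\del_tg+2\Ric|$ and $|R|$ are bounded. Then there are $\kappa,\rho>0$ such that, for $t\in[s/2,s)$, every $g(t)$-ball of radius $r\le\rho$ has volume at least $\kappa r^n$.
\end{theorem}

\begin{theorem}[Bando--Kasue--Nakajima {\cite[Theorem 1.5]{BKN}}]\label{BKN}
Let $M$ be a complete connected Ricci-flat 4-manifold with $\Rm\in L^2$. Suppose that, for some $p\in M$ and $\kappa>0$, $\vol B(p,r)\ge\kappa r^4$ for all $r>0$. Then $M$ is ALE.
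\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the flow does not extend. By Lemmas~\ref{metric} and~\ref{descend}, $[0,s)$ is also the maximal interval for $\phi(t)$. The function $\Lambda$ is $\mathbb T^3$-invariant. Let $\Lambda_k$ be its maximum on $X\times[0,s-1/k]$, attained at $(p_k,t_k)$. By Theorem~\ref{LW} we have $\Lambda_k\to\infty$, and so $t_k\to s$. For large $k$, at time $t_k$,
\begin{equation}\label{shi}
|\bn^m\mathbf{Rm}|+|\bn^{m+1}\bT|\le c_m\Lambda_k^{1+m/2}.
\end{equation}

\emph{Step 1: there is an ALE hyperk\"ahler limit.}
Put $g_k=\Lambda_kg(t_k)$. The slices $X\times\{x\}$ are totally geodesic, so \eqref{shi} bounds the curvature of $g_k$ and all its derivatives. By \eqref{first}, Theorem~\ref{noncollapse} applies, and so the injectivity radius of $g_k$ is bounded below \cite{CGT}. By Cheeger--Gromov compactness \cite{Hamilton}, a subsequence of $(X,g_k,p_k)$ converges to a complete connected manifold $(M,g_\infty,p)$. That is, there are embeddings $\Phi_k$ into $X$ of open sets exhausting $M$, with $\Phi_k(p)=p_k$ and $\Phi_k^*g_k\to g_\infty$ smoothly on compact sets.

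By \eqref{first}, the forms $\Lambda_k\omega_i(t_k)$ are bounded with respect to $g_k$, and their covariant derivatives are $O(\Lambda_k^{-1/2})$. By Arzel\`a--Ascoli, along a further subsequence
\[
\Lambda_k\Phi_k^*\omega_i(t_k)\to\omega_i^\infty
\]
uniformly on compact sets, and the $\omega_i^\infty$ are parallel. They are linearly independent, because $Q^{-1}$ is bounded, and they are self-dual for the orientation which they define. So $g_\infty$ is hyperk\"ahler, and its K\"ahler forms are constant linear combinations of the $\omega_i^\infty$. In particular it is Ricci-flat.

The volume bound of Theorem~\ref{noncollapse} and the curvature bound of Proposition~\ref{energy} are scale invariant. They pass to the limit, the former at all radii. By Theorem~\ref{BKN}, $M$ is ALE.

\emph{Step 2: the limit is not flat.}
We must show that at time $t_k$ the only significant part of $\Lambda$ is $|\Rm|$. Landau's inequality, applied along geodesics, shows that any tensor $S$ on $X\times\mathbb T^3$ satisfies
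\[
\sup|\bn S|^2\le c\,\sup|S|\,\sup|\bn^2S| .
\]
Taking $S=\bT$ and using \eqref{shi} gives $|\bn\bT|\le C\Lambda_k^{3/4}$.

Next take $S=\bn\del_i$, which is bounded by \eqref{christoffel} and \eqref{first}. Since $\del_i$ is a Killing field, $\bn S$ is, up to sign, the contraction $\iota_{\del_i}\mathbf{Rm}$. So \eqref{shi} gives $|\bn^2S|\le C\Lambda_k^{3/2}$, and hence $|\iota_{\del_i}\mathbf{Rm}|\le C\Lambda_k^{3/4}$. As $Q^{-1}$ is bounded, this controls every component of $\mathbf{Rm}$ involving a torus direction. The remaining components are those of $\Rm$. Therefore
\[
|\Rm|(p_k,t_k)\ge\Lambda_k-C\Lambda_k^{3/4},
\]
and the curvature of $g_\infty$ is non-zero at $p$.

\emph{Step 3: the K\"ahler forms of the limit are exact.}
Let $Z$ be a smooth integral 2-cycle in $M$, and let $U$ be a relatively compact open set containing it. Choose a closed 2-form $\eta$, with compact support in $U$, which is Poincar\'e dual to $Z$ in $U$. For large $k$ the form $(\Phi_k)_*\eta$, extended by zero, represents the Poincar\'e dual $a_k\in H^2(X,\R)$ of $\Phi_k(Z)$.

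In dimension four the $L^2$-norm of a 2-form does not change when the metric is rescaled. So Proposition~\ref{hodge} gives
\[
\|a_k\|_0\le C\|a_k\|_{t_k}\le C\|\eta\|_{L^2(\Phi_k^*g_k)},
\]
and the right-hand side is bounded. The classes $a_k$ lie in the integral lattice, so they take only finitely many values. The classes $[\omega_i]$ are constant in time, so the numbers $a_k\cdot[\omega_i]$ also take only finitely many values. On the other hand,
\[
\Lambda_k\;a_k\cdot[\omega_i]=\int_Z\Lambda_k\Phi_k^*\omega_i(t_k)\longrightarrow\int_Z\omega_i^\infty .
\]
Since $\Lambda_k\to\infty$, we must have $a_k\cdot[\omega_i]=0$ for large $k$, and therefore $\int_Z\omega_i^\infty=0$. This holds for every $Z$, so the $\omega^\infty_i$ are exact by de Rham's theorem.

By Steps 1 and 3, Proposition~\ref{rigid} applies and $M$ is flat. This contradicts Step 2.
\end{proof}

\begin{remark}
It is enough to assume that $\int_0^s\sup_X|\bT|^2\,\dd t<\infty$; compare \cite[Theorem~4.7]{FY2}. Indeed, Proposition~\ref{heat} then bounds $|\dd Q|_Q$, and Lemma~\ref{pointwise} bounds $|\bT|$.
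\end{remark}

We end with the application to the existence time. The corresponding bound in \cite{FY} also involves a power of $\sup\tr Q$. That factor is absent here because the constants in Proposition~\ref{heat} are absolute.

\begin{theorem}
There is an absolute constant $c_0>0$ with the following property. If a hypersymplectic structure on $X$ satisfies $|\dd Q|_Q^2\le A$, where $A>0$, then the flow starting from it exists for $0\le t<1/(c_0A)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{heat} and Lemma~\ref{pointwise}, $e=|\dd Q|^2_Q$ satisfies $(\del_t-\Delta)e\le c_0e^2$ for an absolute constant $c_0$. The maximum principle gives $e\le A/(1-c_0At)$ while the flow exists and $t<1/(c_0A)$. If the maximal time $s$ were less than $1/(c_0A)$, then $e$, and with it $|\bT|$, would be bounded on $[0,s)$. This is impossible by Theorem~\ref{main}.
\end{proof}

\end{document}
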